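\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{paralist}
\usepackage{geometry}

\newcommand{\mbf}{\boldsymbol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tp}{^{\mathrm{T}}}
\newcommand{\pto}{\xrightarrow{p}}

\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\Large\bf Permutation inference in factorial survival designs\\ with truncation, ties and general filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The CASANOVA test of Ditzhaus, Janssen and Pauly infers main and interaction effects on cumulative hazards by permuting a Wald-type statistic. They proved its validity for right-censored data without ties and asked whether it persists under truncation and other filtering. We answer this question. For continuous cumulative hazards, the test is asymptotically exact under all filters if and only if the null hypothesis is that of the one-way layout. For every other contrast, left truncation alone can make it liberal, and the type-1 error can approach one in large designs. A robust studentization removes the defect. The new test is valid under arbitrary independent filtering and ties, on the whole time axis, and loses no local power. Its permutation distribution is within $O_p(n^{-1/2}\log^3n)$ of the $\chi^2$-law, which is optimal up to the logarithm. A stabilized version is valid throughout Aalen's multiplicative intensity model with independent subjects, including recurrent events.
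\end{abstract}

\section{Introduction}\label{sec:intro}
Patients are often not under observation from the time origin onwards. They enter registries and cohort studies late, for example when age is the time scale. Their follow-up may have gaps, and their event times are recorded in days or months, which produces ties. The multiplicative intensity model of \cite{aalen1978} covers all these features, and asymptotic tests based on Nelson--Aalen estimators carry over to them with little change \citep{ABGK}. Much less is known about permutation tests, although they are often preferred in small samples.

For two right-censored samples, \cite{neuhaus1993} and \cite{janssenMayer2001} showed that studentized log-rank tests may be permuted even if the censoring distributions differ. \cite{brendel2014} and \cite{ditzhausFriedrich2020} combined several weight functions, and \cite{doblerPauly2018} treated the Mann--Whitney effect with ties. These results are instances of the general principle of permuting studentized statistics \citep{janssen1997,chungRomano2013,pauly2015}. \cite{DJP} brought the combination approach to factorial designs; see also \cite{DGJP}. Their main theorem states that, for right-censored data with continuous distributions, the permutation distribution of their CASANOVA statistic converges to its $\chi^2$ null limit. In their outlook they observe that the null limit extends to truncation and other filters, and they leave the validity of permuting open. The resampling methods available in such settings are based on multipliers \citep{bluhmki2019,dietrich2025}, as is the kernel test of \cite{DFR} for right-censored factorial designs. Multiplier tests are not exact in finite samples under exchangeability.

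The present paper settles the open question and gives a permutation test for the general model. We prove that
\begin{enumerate}[(a)]
\item the original permutation test remains asymptotically exact under every filter for the one-way hypothesis, and fails under left truncation for every other hypothesis, whatever polynomial weights are used;
\item a robustly studentized test is asymptotically exact for all hypotheses under arbitrary independent filtering and ties, keeps the finite-sample level under exchangeability, and loses no local power;
\item the permutation distribution obeys a Berry--Esseen bound for every fixed data set, which also gives a rate of convergence in the original theorem;
\item after a stabilization, (b) extends to the whole multiplicative intensity model with independent subjects and a finite expected number of events.
\end{enumerate}
The variance estimator in (b) is of the sandwich type introduced by \cite{linWei1989} and \cite{lawlessNadeau1995} to guard against model misspecification. Here it is needed although the model is correct and the usual estimator is consistent. The reason is that a permuted group is a mixture of groups, and under delayed entry such a mixture no longer has a multiplicative intensity.

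Section~\ref{sec:setup} describes the model and Section~\ref{sec:asy} the Wald-type statistics. The permutation results are in Section~\ref{sec:perm}. Section~\ref{sec:example} quantifies the failure of the original test in an explicit example. All proofs are given in the appendix.

\section{The set-up}\label{sec:setup}
We observe independent subjects $(N_{ji},Y_{ji})$ $(j=1,\ldots,k;\ i=1,\ldots,n_j)$, identically distributed within each group $j$. Here $N_{ji}$ is a counting process with $E\,N_{ji}(\infty)<\infty$, and $Y_{ji}$ is a predictable at-risk indicator. With respect to the subject's filtration,
\begin{align}\label{eq:model}
M_{ji}(t)=N_{ji}(t)-\int_0^tY_{ji}\dd A_j\quad\text{is a martingale.}
\end{align}
The cumulative hazard $A_j$ is nondecreasing and right-continuous, starts at $0$, and has jumps $\Delta A_j\le1$. If it becomes infinite at a finite time, nobody in group $j$ is at risk from then on. Integrals without limits extend over $(0,\infty)$, and $0/0=0$. With $n=\sum_jn_j$ we assume $n_j/n\to\kappa_j\in(0,1)$.

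Let $\mathcal T=\{t:\max_jA_j(t)<\infty\}$ and $\mbf A=(A_1,\ldots,A_k)\tp$. We test
\[
\mathcal H_0:\ \mbf T\mbf A=\mbf 0\ \text{ on }\mathcal T,
\]
where $\mbf T$ is an orthogonal projection matrix of rank $f\ge1$ with $\mbf T\mbf 1_k=\mbf 0$. The case $f=k-1$ is the one-way hypothesis $A_1=\ldots=A_k$. Main effects and interactions in higher-way layouts have $f<k-1$.

The population quantities that we need are
\begin{gather*}
y_j=\kappa_jE\,Y_{j1},\quad y=\sum_jy_j,\quad \rho_j=y_j/y,\quad \dd\nu_j=y_j\dd A_j,\quad \nu=\sum_j\nu_j,\\
A_0(t)=\sum_j\int_0^t\rho_j\dd A_j,\qquad 1-F_0(t)=\prod_{s\le t}\{1-\dd A_0(s)\}.
\end{gather*}
The measures $\nu_j$ are finite. We set $F_0=1$ where $A_0=\infty$.

We speak of \emph{survival data} if each subject has at most one event, is not at risk afterwards, and
\begin{align}\label{eq:tail}
y_j(t)\le C\exp\{-A_j(t)\}\quad(t>0;\ j=1,\ldots,k)
\end{align}
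for some constant $C$. Condition \eqref{eq:tail} does not restrict the filter. Indeed, let a survival time $T$ with cumulative hazard $A_j$ be observed through any independent filter \citep[Chapter III]{ABGK}, given an inclusion event of positive probability. Then $y_j(t)$ is at most a constant times $P(T\ge t)\le\exp\{1-A_j(t)\}$. This covers right censoring, observation gaps and cause-specific hazards. It also covers left truncation, where $Y(t)=I\{L<t\le\min(T,R)\}$, the entry and censoring times $(L,R)$ are independent of $T$, and we sample given $L<T$. Their law may depend on the group.

Finally, let $N_j=\sum_iN_{ji}$, $Y_j=\sum_iY_{ji}$ and $M_j=\sum_iM_{ji}$, and let $N$ and $Y$ be the sums over all groups. We write $\widehat A_j=\int_0^\cdot\dd N_j/Y_j$ and $\widehat A=\int_0^\cdot\dd N/Y$ for the Nelson--Aalen estimators, $\widehat F$ for the pooled Kaplan--Meier estimator, and $\mbf p=(Y_1,\ldots,Y_k)/Y$.

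\section{Asymptotic results}\label{sec:asy}
Choose continuous weights $\widetilde{\mbf w}=(\widetilde w_1,\ldots,\widetilde w_m)\tp$ on $[0,1]$ and put
\[
\mbf h_n(t)=\widetilde{\mbf w}\{\widehat F(t-)\},\qquad \mbf h(t)=\widetilde{\mbf w}\{F_0(t-)\},\qquad g_j(\mbf x)=\prod_{l\ne j}x_l .
\]
With $\mbf w_n=\mbf h_nY_1\cdots Y_k/(nY^{k-1})$, the integrals and covariance estimators of \cite{DJP} are
\[
\mbf Z_j=n^{1/2}\int\mbf w_n\dd\widehat A_j=n^{-1/2}\int\mbf h_ng_j(\mbf p)\dd N_j,\qquad
\widehat{\mbf\Sigma}_j=n^{-1}\int\mbf h_n\mbf h_n\tp g_j(\mbf p)^2\dd N_j .
\]
Stack the $\mbf Z_j$ into $\mbf Z$, and let $\widehat{\mbf\Sigma}=\mathrm{diag}(\widehat{\mbf\Sigma}_1,\ldots,\widehat{\mbf\Sigma}_k)$ and $\mbf T_m=\mbf T\otimes\mbf I_m$. The CASANOVA statistic is
\[
S_n=(\mbf T_m\mbf Z)\tp(\mbf T_m\widehat{\mbf\Sigma}\mbf T_m)^+\mbf T_m\mbf Z ,
\]
where $^+$ denotes the Moore--Penrose inverse. Its robust counterpart $\widetilde S_n$ is obtained on replacing $\widehat{\mbf\Sigma}_j$ by
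\begin{align}\label{eq:sandwich}
\widetilde{\mbf\Sigma}_j=n^{-1}\sum_{i=1}^{n_j}\mbf\zeta_{ji}\mbf\zeta_{ji}\tp,\qquad
\mbf\zeta_{ji}=\int\mbf h_ng_j(\mbf p)\,(\dd N_{ji}-Y_{ji}\dd\widehat A_j).
\end{align}
If the data are only right-censored, the two estimators nearly agree:
\begin{align}\label{eq:identity}
\widetilde{\mbf\Sigma}_j=n^{-1}\int\mbf h_n\mbf h_n\tp g_j(\mbf p)^2(1-\Delta\widehat A_j)\dd N_j .
\end{align}
To see this, consider the residuals $\Delta N_{ji}-Y_{ji}\Delta\widehat A_j$ at times $s<t$. All subjects at risk at $t$ have the same residual at $s$, and the residuals at $t$ sum to zero. Thus the mixed terms in \eqref{eq:sandwich} cancel. This cancellation is lost under delayed entry.

Our only distributional assumption is that the limit is nondegenerate.
\begin{assumption}\label{ass:reg}
The matrices $\mbf\Sigma_j=\int\mbf h\mbf h\tp g_j(\mbf\rho)^2(1-\Delta A_j)\dd\nu_j$ $(j=1,\ldots,k)$ are regular.
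\end{assumption}
Suppose that the $A_j$ are continuous and the weights are linearly independent polynomials, as in \cite{DJP}. Then Assumption~\ref{ass:reg} just says that $\int y_1\cdots y_k\dd A_j>0$ for all $j$, because the level sets of $F_0=1-\exp(-A_0)$ in $\mathcal T$ are $\nu$-null. Let $\mbf\mu$ be the stack of the vectors $\mbf\mu_j=\int\mbf hg_j(\mbf\rho)\dd\nu_j$.

\begin{theorem}\label{theo:asy}
Suppose \eqref{eq:model} and Assumption~\ref{ass:reg}. Under $\mathcal H_0$, $\widetilde S_n$ converges in distribution to $\chi^2_{mf}$, and $S_n-\widetilde S_n\pto0$ if the $A_j$ are continuous. If $\mbf T_m\mbf\mu\ne\mbf 0$, then $\widetilde S_n\pto\infty$.
\end{theorem}

\section{Permutation test}\label{sec:perm}
We reassign the whole paths $(N_{ji},Y_{ji})$ uniformly at random to groups of sizes $n_1,\ldots,n_k$. A superscript $\pi$ marks quantities computed from the permuted data, and $P^\pi$ is the probability given the data. For a law $\mathcal L$ write
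\[
d(S^\pi,\mathcal L)=\sup_x\bigl|P^\pi(S^\pi\le x)-\mathcal L(-\infty,x]\bigr| .
\]
The tests $\phi_n^\pi$ and $\widetilde\phi_n^\pi$ reject if $S_n$ and $\widetilde S_n$, respectively, exceed the $(1-\alpha)$-quantile of their permutation distribution. The behavior of both is governed by the pooled log-rank scores and their limits,
\[
\widehat{\mbf\xi}_{ji}=\int\mbf h_n(\dd N_{ji}-Y_{ji}\dd\widehat A),\qquad \mbf\xi_{ji}=\int\mbf h(\dd N_{ji}-Y_{ji}\dd A_0),
\]
through the matrices
\begin{align*}
\widehat{\mbf V}&=n^{-1}\sum_{j,i}\widehat{\mbf\xi}_{ji}\widehat{\mbf\xi}_{ji}\tp,&
\mbf V&=\sum_j\kappa_jE(\mbf\xi_{j1}\mbf\xi_{j1}\tp),\\
\widehat{\mbf\Psi}&=n^{-1}\int\mbf h_n\mbf h_n\tp\dd N,&
\mbf\Psi&=\int\mbf h\mbf h\tp\dd\nu .
\end{align*}

\subsection{The original statistic}
After permuting, the covariance of the numerator of $S_n$ is determined by $\mbf V$, whereas its studentization estimates $\mbf\Psi$. Let $y_j(s,t)=\kappa_jE\{Y_{j1}(s)Y_{j1}(t)\}$.

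\begin{theorem}\label{theo:limit}
Consider survival data satisfying Assumption~\ref{ass:reg}. The eigenvalues $\lambda_1,\ldots,\lambda_m$ of $\mbf\Psi^{-1}\mbf V$ are positive and finite, and
\[
d(S_n^\pi,\mathcal L_\lambda)\pto0,
\]
where $\mathcal L_\lambda$ is the law of $\sum_r\lambda_rX_r$ for independent $X_r\sim\chi^2_f$. If the $A_j$ are continuous, then $\mbf V=\mbf\Psi-\mbf D-\mbf D\tp$ with
\begin{align}\label{eq:D}
\mbf D=\sum_j\iint_{s<t}\mbf h(s)\mbf h(t)\tp y_j(s,t)\dd A_0(s)\,\{\dd A_j(t)-\dd A_0(t)\} .
\end{align}
In that case, under $\mathcal H_0$, $\phi_n^\pi$ is asymptotically exact at all levels if and only if $\mbf D+\mbf D\tp=\mbf 0$.
\end{theorem}

Since $\sum_jy_j(\dd A_j-\dd A_0)=0$, we have $\mbf D=\mbf 0$ whenever $y_j(s,t)=q(s,t)y_j(t)$ with a function $q$ common to all groups. Right censoring gives $q=1$, which recovers the theorem of \cite{DJP} for fixed distributions. Left truncation with the same law of $(L,R)$ in all groups is harmless too. The next result answers their question for general filters.

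\begin{theorem}\label{theo:dich}
Fix $\alpha\in(0,1)$, the $\kappa_j$, and linearly independent polynomial weights.
\begin{enumerate}[(a)]
\item If $f=k-1$, then $E(\phi_n^\pi)\to\alpha$ under $\mathcal H_0$ in every model \eqref{eq:model} with continuous $A_j$ that satisfies Assumption~\ref{ass:reg}.
\item If $f<k-1$, there is a model with continuous $A_j$, independent left truncation and no censoring that satisfies $\mathcal H_0$ and Assumption~\ref{ass:reg}, but in which $\lim E(\phi_n^\pi)>\alpha$. There is another such model with $\lim E(\phi_n^\pi)<\alpha$.
\end{enumerate}
\end{theorem}

\subsection{Robust studentization}
For $\widetilde S_n$ we first give a bound that involves no stochastic model. If $\widehat{\mbf V}$ is regular, put
\[
\Gamma=\max_{j,i}\int|\widehat{\mbf V}^{-1/2}\mbf h_n|\dd N_{ji}+\int|\widehat{\mbf V}^{-1/2}\mbf h_n|\dd\widehat A .
\]

\begin{theorem}\label{theo:BE}
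Take any fixed paths with $\Delta N_{ji}\le Y_{ji}$ and at most $n$ events each, and any $\R^m$-valued function $\mbf h_n$ that is unchanged by relabelling. If $\widehat{\mbf V}$ is regular and $\min_jn_j/n\ge\kappa_*>0$, then
\[
d(\widetilde S_n^\pi,\chi^2_{mf})\le C\,n^{-1/2}(\Gamma^3+\Gamma\log n),
\]
where $C$ depends only on $k$, $m$ and $\kappa_*$. If the data are only right-censored and no events are tied, the same bound holds for $S_n^\pi$.
\end{theorem}

This leads to our main result. It needs no truncation of the time axis, no lower bound on the risk sets and no continuity.

\begin{theorem}\label{theo:main}
For survival data satisfying Assumption~\ref{ass:reg}, whether or not $\mathcal H_0$ holds,
\begin{align}\label{eq:rate}
d(\widetilde S_n^\pi,\chi^2_{mf})=O_p(n^{-1/2}\log^3n).
\end{align}
The test $\widetilde\phi_n^\pi$ has the following properties.
\begin{enumerate}[(i)]
\item Its level is at most $\alpha$ for every $n$ if all subjects are identically distributed.
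\item Under $\mathcal H_0$, $E(\widetilde\phi_n^\pi)\to\alpha$.
\item If $\mbf T_m\mbf\mu\ne\mbf 0$, then $E(\widetilde\phi_n^\pi)\to1$.
\item Under alternatives contiguous to a null model, it agrees with the $\chi^2$-test based on $\widetilde S_n$ with probability tending to one. If the null model has continuous $A_j$, the same holds for the $\chi^2$-test based on $S_n$.
\end{enumerate}
\end{theorem}

For right-censored data with continuous $A_j$, the proof gives \eqref{eq:rate} for the original $S_n^\pi$ as well. The factor $n^{-1/2}$ in \eqref{eq:rate} cannot be improved. Take $k=2$, $m=1$ and $\widetilde w_1=1$, and let all subjects be censored just after a single event time with $\Delta A_j=1/2$. Then $\widetilde S_n^\pi$ is a function of a hypergeometric variable with variance at most $n/4$. By Chebyshev's inequality it has an atom of mass at least $n^{-1/2}/4$, so the distance in \eqref{eq:rate} is at least $n^{-1/2}/8$.

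\subsection{The whole multiplicative intensity model}\label{sec:whole}
Model \eqref{eq:model} also contains recurrent events and transitions of multi-state processes. There the scores need not be square integrable, and the contributions of different times to a score may cancel. Both difficulties can be removed without further assumptions. Choose integers $\ell_n=o(n^{1/12})$ with $\ell_n/\log n\to\infty$. Keep $\mbf h_n$ as it is and modify the data as follows.
\begin{enumerate}[1.]
\item Censor each subject after its $\ell_n$th event.
\item Censor everybody once the pooled Nelson--Aalen estimator of the resulting data has exceeded $\ell_n$.
\item If $\widehat{\mbf V}$ now has an eigenvalue below $\ell_n^{-2}$, append $m$ artificial time points at which everybody is at risk. At the $r$th of these, each subject has an event according to an independent fair coin, and the weight is $\ell_n^{-1}$ times the $r$th unit vector.
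\end{enumerate}
Let $S_n^*$ be the robust statistic of the modified paths, and let $\phi_n^*$ be the test that permutes these paths.

\begin{theorem}\label{theo:whole}
In every model \eqref{eq:model} satisfying Assumption~\ref{ass:reg},
\[
d(S_n^{*\pi},\chi^2_{mf})=O_p(n^{-1/2}\ell_n^6),
\]
and $\phi_n^*$ has properties (i)--(iv) of Theorem~\ref{theo:main}. For survival data, none of the three steps changes the data, with probability tending to one.
\end{theorem}

\section{An illustrative example}\label{sec:example}
Consider a balanced $2\times c$ design, the hypothesis of no interaction $(f=c-1)$, and the log-rank weight $\widetilde w_1=1$ $(m=1)$. At the first level of the first factor, subjects enter at time $0$ and have hazard rate $1$. At its second level they enter at time $1$ and have hazard rate $\theta\in(0,1)$. Everybody is censored at time $\tau\in(1,\infty]$. The second factor has no effect, so $\mathcal H_0$ holds.

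After time $1$, the limiting fractions at risk at the two levels are $u_1(t)=e^{-t}/2$ and $u_2(t)=e^{-\theta(t-1)}/2$. Theorem~\ref{theo:limit} gives $\lambda_1=1-2D/\Psi$ with
\[
D=(1-\theta)\int_1^\tau\frac{u_1u_2}{u_1+u_2}\dd t,\qquad \Psi=1-u_1(\tau)-u_2(\tau).
\]
The type-1 error of $\phi_n^\pi$ tends to the probability that a $\chi^2_f$ variable exceeds $\lambda_1$ times its $(1-\alpha)$-quantile. For $c=3$ this is $\alpha^{\lambda_1}$. Table~\ref{tab:ex} lists some values. Since $\lambda_1<1$ does not depend on $c$, the limiting error tends to one as $c\to\infty$. The robust test has limiting error $\alpha$ in all these cases.

\begin{table}[ht]
\centering
\caption{Limiting type-1 error of the original permutation test at level $5\%$}\label{tab:ex}
\begin{tabular}{llcc}
Setting & $\lambda_1$ & $2\times2$ & $2\times3$\\ \hline
$\theta=1/2$, $\tau=\infty$ & $e\log(1+1/e)\approx0.852$ & $7.1\%$ & $7.8\%$\\
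$\theta\to0$, then $\tau\to\infty$ & $1-2\log(1+1/e)\approx0.373$ & $23.1\%$ & $32.7\%$
\end{tabular}
\end{table}

\section{Outlook}
With delayed entry or observation gaps, main effects and interactions should be tested by permuting $\widetilde S_n$ rather than $S_n$. By \eqref{eq:identity}, this hardly changes the analysis of right-censored data. We have not run simulations, and we do not know whether the logarithm in \eqref{eq:rate} can be removed. Theorem~\ref{theo:BE} uses neither independence nor the martingale property. An extension to filters that link different subjects, or to non-Markov marginal rates, would therefore mainly require a counterpart of Theorem~\ref{theo:asy}.

\appendix

\section{Preliminaries}
We write $C$ for generic constants and $K=\max|\widetilde{\mbf w}|$. In the joint filtration the $M_{ji}$ are orthogonal square integrable martingales, with predictable variation $\int Y_{ji}(1-\Delta A_j)\dd A_j$. By \emph{the isometry} we mean the resulting formula for second moments of stochastic integrals. Dominated convergence gives
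\begin{align}\label{eq:small}
\int P(Y_j>0)\dd A_j\le\int\min(1,Cny_j)\dd A_j=o(n).
\end{align}

\begin{lemma}\label{lem:weights}
For every $t>0$ we have $\mbf h_n(t)\pto\mbf h(t)$.
\end{lemma}
\begin{proof}
A sum $X$ of independent indicators satisfies
\[
E(1+X)^{-1}=\int_0^1Eu^X\dd u\le\int_0^1e^{-(1-u)EX}\dd u\le1/EX .
\]
Apply this to $X=Y(s)-Y_{j1}(s)$. For $n_j\ge2$ it yields $Ep_j\le2EY_j/EY\le C\rho_j$. If $y(s)>0$, then $p_j(s)\pto\rho_j(s)$ and $Y(s)\pto\infty$.

First let $A_0(t-)<\infty$ and write
\[
\widehat A-A_0=\sum_j\int_0^\cdot\frac{\dd M_j}{Y}+\sum_j\int_0^\cdot(p_j-\rho_j)\dd A_j .
\]
On $(0,t)$, both $\int E(p_j/Y)\dd A_j$ and $\int E|p_j-\rho_j|\dd A_j$ tend to zero by dominated convergence. By Doob's inequality, $\widehat A\pto A_0$ uniformly on $[0,t)$. The product integral is continuous under uniform convergence with bounded variation \citep[Theorem 7]{gillJohansen1990}, so $\widehat F(t-)\pto F_0(t-)$.

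If $A_0(t-)=\infty$, there are $s<t$ with $A_0(s-)$ finite and arbitrarily large. Since $1-\widehat F(t-)\le1-\widehat F(s-)\pto1-F_0(s-)\le e^{-A_0(s-)}$, we get $\widehat F(t-)\pto1$.
\end{proof}

Let $\mbf Q$ be any $f\times k$ matrix with the same row space as $\mbf T$, and put $\mbf Q_m=\mbf Q\otimes\mbf I_m$. Whenever the inverse exists,
\begin{align}\label{eq:Q}
S_n=(\mbf Q_m\mbf Z)\tp(\mbf Q_m\widehat{\mbf\Sigma}\mbf Q_m\tp)^{-1}\mbf Q_m\mbf Z,
\end{align}
and likewise for $\widetilde S_n$. The right-hand side is invariant under regular linear transformations of $\mbf h_n$.

We use the following case of Theorem S2 of \cite{shiDing}, which rests on \citet[Theorem 2.1]{fangRollin2015}; see also \citet[Theorem 4]{tian2025}.

\begin{lemma}[Shi and Ding]\label{lem:SD}
Let $(\mbf x_{il})_{i,l\le n}$ be an array in $\R^q$ with vanishing row and column sums and $|\mbf x_{il}|\le\beta n^{-1/2}$, where $\beta\ge1$. Suppose that $\mbf W=\sum_i\mbf x_{i\pi(i)}$ has covariance $\mbf I_q$ for a uniform permutation $\pi$. Then, uniformly over convex Borel sets, the law of $\mbf W$ differs from the standard normal law by at most $C_q\beta^3n^{-1/2}$.
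\end{lemma}

\section{Proof of Theorem \ref{theo:asy}}
In view of Theorem~\ref{theo:whole}, we allow an additional filter. Put $\mbf H_j=\mbf hg_j(\mbf\rho)$ and $\mbf\eta_{ji}=\int\mbf H_j\dd M_{ji}$.

\begin{lemma}\label{lem:lin}
Let $J_{nji}$ be predictable indicators with $\max_{j,i}P\{J_{nji}(t)=0\}\to0$ for each $t\in\mathcal T$. Replace $(N_{ji},Y_{ji})$ by $(\int J_{nji}\dd N_{ji},J_{nji}Y_{ji})$ everywhere except in $\mbf h_n$. Then
\[
\mbf Z_j-n^{1/2}\int\mbf w_n\dd A_j=n^{-1/2}\sum_i\mbf\eta_{ji}+o_p(1),\qquad
\int\mbf w_n\dd A_j\pto\mbf\mu_j,
\]
and $n^{-1}\sum_i|\mbf\zeta_{ji}-\mbf\eta_{ji}|^2\pto0$. Moreover, $\widehat{\mbf\Sigma}_j\pto\int\mbf H_j\mbf H_j\tp\dd\nu_j$.
\end{lemma}
\begin{proof}
Primes mark the filtered processes. Let $\mbf H_{nj}=\mbf h_ng_j(\mbf p')$, and fix $t$ with $y_j(t)>0$. If $t\in\mathcal T$, then $\mbf H_{nj}(t)\pto\mbf H_j(t)$ by Lemma~\ref{lem:weights} and the law of large numbers. If $t\notin\mathcal T$, some other group has nobody at risk, and both vectors vanish. As $\nu_j$ is finite, dominated convergence gives
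\begin{align}\label{eq:en}
n^{-1}\sum_i\int E\{|J_{nji}\mbf H_{nj}-\mbf H_j|^2Y_{ji}\}\dd A_j\to0 .
\end{align}
The centred statistic equals $n^{-1/2}\sum_i\int J_{nji}\mbf H_{nj}\dd M_{ji}$, so the first claim follows from \eqref{eq:en} and the isometry. Next,
\[
\int\mbf w_n\dd A_j=n^{-1}\sum_i\int J_{nji}\mbf H_{nj}Y_{ji}\dd A_j,\qquad
\widehat{\mbf\Sigma}_j=n^{-1}\sum_i\int J_{nji}\mbf H_{nj}\mbf H_{nj}\tp\dd N_{ji}.
\]
By \eqref{eq:en} and the Cauchy--Schwarz inequality, replacing $J_{nji}\mbf H_{nj}$ by $\mbf H_j$ changes both by $o(1)$ in $L^1$. The law of large numbers then gives their limits. Finally,
\[
\mbf\zeta_{ji}-\mbf\eta_{ji}=\int(J_{nji}\mbf H_{nj}-\mbf H_j)\dd M_{ji}-\int\mbf H_{nj}\frac{Y'_{ji}}{Y'_j}\dd M'_j .
\]
Summed over $i$, the second moments of the first integrals are $o(n)$ by \eqref{eq:en}. Those of the second integrals are at most $K^2\int P(Y_j>0)\dd A_j$, which is $o(n)$ by \eqref{eq:small}.
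\end{proof}

Now take $J_{nji}=1$. The $\mbf\eta_{ji}$ are independent and centred, with covariance $\mbf\Sigma_j/\kappa_j$. Hence the centred $\mbf Z_j$ are asymptotically independent and $N(\mbf 0,\mbf\Sigma_j)$, and $\widetilde{\mbf\Sigma}_j\pto\mbf\Sigma_j$. For continuous $A_j$, also $\widehat{\mbf\Sigma}_j\pto\mbf\Sigma_j$. Since $\mbf w_n$ vanishes outside $\mathcal T$, the centring is annihilated by $\mbf Q_m$ under $\mathcal H_0$. In general, $n^{-1/2}\mbf Z\pto\mbf\mu$. Theorem~\ref{theo:asy} follows from \eqref{eq:Q}. \qed

\section{Proof of Theorem \ref{theo:BE}}\label{app:BE}
In this section the data are fixed. We number the subjects $i=1,\ldots,n$ and write $(N_{[i]},Y_{[i]})$ for their paths and $c_i$ for their random labels. We abbreviate $n_j/n$ by $\kappa_j$ and $\mbf p^\pi$ by $\mbf p$. Sums over $s$ run through the at most $n^2$ event times. Constants depend only on $k$, $m$ and $\kappa_*$.

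By \eqref{eq:Q} we may replace $\mbf h_n$ by $\widehat{\mbf V}^{-1/2}\mbf h_n$. We call this weight $\mbf h$ and its pooled scores $\mbf\xi_i$, so that $\sum_i\mbf\xi_i=\mbf 0$ and $n^{-1}\sum_i\mbf\xi_i\mbf\xi_i\tp=\mbf I_m$. Define
\[
a_i(s)=\Delta N_{[i]}(s)-Y_{[i]}(s)\Delta\widehat A(s),\qquad
\mbf b_{il}=\sum_s\mbf h(s)a_i(s)\frac{Y_{[l]}(s)}{Y(s)} .
\]
Then $\sum_ia_i=0$, $\sum_i|a_i|\le2\Delta N$ and $|\mbf\xi_i|\le\sum_s|\mbf h||a_i|\le\Gamma$. In particular $\Gamma\ge1$. Also $|\mbf h(s)|\le\Gamma$ at all event times. The inequalities of Minkowski and Cauchy--Schwarz give
\begin{align}\label{eq:b}
\sum_{i,l}|\mbf b_{il}|^2\le\sum_i\Bigl(\sum_s\frac{|\mbf h||a_i|}{Y^{1/2}}\Bigr)^2\le\Gamma\sum_{i,s}\frac{|\mbf h||a_i|}{Y}\le2\Gamma^2,\qquad \sum_i|\mbf b_{ii}|\le2\Gamma .
\end{align}
Put $\epsilon_n=n^{-1/2}(\Gamma^3+\Gamma\log n)$ and note that $\Gamma^2(\log n/n)^{1/2}\le\epsilon_n$. We may assume that $\epsilon_n$ is below a small constant, since otherwise there is nothing to prove.

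\begin{lemma}\label{lem:exp}
Let $\mbf Z_0^\pi=n^{1/2}\int\mbf w_n^\pi\dd\widehat A$. On an event of $P^\pi$-probability at least $1-C/n$, for all $j$,
\begin{align}
\mbf Z_j^\pi-\mbf Z_0^\pi&=g_j(\mbf\kappa)\,n^{-1/2}\sum_{i:c_i=j}\mbf\xi_i+O(\epsilon_n),\label{eq:e1}\\
\widetilde{\mbf\Sigma}_j^\pi&=\kappa_jg_j(\mbf\kappa)^2\,\mbf I_m+O(\epsilon_n),\label{eq:e2}\\
\widehat{\mbf\Sigma}_j^\pi&=\kappa_jg_j(\mbf\kappa)^2\,\widehat{\mbf\Psi}+O(\epsilon_n),\label{eq:e3}
\end{align}
where $\widehat{\mbf\Psi}$ is computed with the normalized weight.
\end{lemma}
\begin{proof}
\emph{Step 1: the event.} Let $\varepsilon_{ij}=I\{c_i=j\}-\kappa_j$. We claim that, with the stated probability, the following bounds hold for all $s$, $l$, $j$ and $j'$:
\begin{align}
|\mbf p(s)-\mbf\kappa|^2&\le C\log n/Y(s),\label{eq:E1}\\
\Bigl|\sum_i\mbf b_{il}\varepsilon_{ij}\Bigr|^2&\le C\log n\sum_i|\mbf b_{il}|^2,\label{eq:E2}\\
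\Bigl|\sum_{i,l}\mbf b_{il}\varepsilon_{ij}\varepsilon_{lj'}\Bigr|&\le C\Gamma\log n,\label{eq:E3}\\
\Bigl|\sum_i\varepsilon_{ij}\mbf\xi_i\mbf\xi_i\tp\Bigr|+\Bigl|\sum_i\varepsilon_{ij}\int\mbf h\mbf h\tp\dd N_{[i]}\Bigr|&\le C\Gamma^2(n\log n)^{1/2}.\label{eq:E4}
\end{align}
The permutation law is the law of independent labels with probabilities $\kappa_j$, conditioned on the group sizes $n_j$. The conditioning event has probability at least $(n+1)^{-k}$ \citep[Theorem 11.1.4]{coverThomas}. So it suffices to bound the failure probability for independent labels by $Cn^{-k-1}$.

The Hoeffding--Azuma inequality states that a sum of martingale differences, bounded by constants $x_i$, exceeds $(2r\log n\sum_ix_i^2)^{1/2}$ in modulus with probability at most $2n^{-r}$. We use it coordinatewise with $r=k+3$, in $O(n^2)$ instances. This gives \eqref{eq:E1}, \eqref{eq:E2} and \eqref{eq:E4}.

In \eqref{eq:E3}, the diagonal terms contribute at most $2\Gamma$ by \eqref{eq:b}. For the terms with $l<i$, put $\mbf z_i=\sum_{l<i}\mbf b_{il}\varepsilon_{lj'}$. Outside an event of the permitted probability, $|\mbf z_i|^2\le C\log n\sum_l|\mbf b_{il}|^2$ for all $i$. Replace $\mbf z_i$ by $\mbf 0$ if this bound fails. Then the $\varepsilon_{ij}\mbf z_i$ are martingale differences, and their squared bounds sum to at most $C\Gamma^2\log n$ by \eqref{eq:b}. Their sum is thus $O(\Gamma\log n)$. The terms with $l>i$ are treated in reverse order.

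\emph{Step 2: the numerator.} Let $m_j=\Delta N_j^\pi-Y_j^\pi\Delta\widehat A=\sum_i\varepsilon_{ij}a_i$, so that $|m_j|\le\Delta N$. We have $p_{j'}-\kappa_{j'}=\sum_l\varepsilon_{lj'}Y_{[l]}/Y$. A Taylor expansion of $g_j$ therefore gives
\begin{align*}
n^{1/2}(\mbf Z_j^\pi-\mbf Z_0^\pi)&=\sum_s\mbf hg_j(\mbf p)m_j\\
&=g_j(\mbf\kappa)\sum_{i:c_i=j}\mbf\xi_i+\sum_{j'}\partial_{j'}g_j(\mbf\kappa)\sum_{i,l}\mbf b_{il}\varepsilon_{ij}\varepsilon_{lj'}+O\Bigl(\sum_s|\mbf h||\mbf p-\mbf\kappa|^2\Delta N\Bigr).
\end{align*}
The last two terms are $O(\Gamma\log n)$ by \eqref{eq:E3} and \eqref{eq:E1}. This proves \eqref{eq:e1}.

\emph{Step 3: the robust covariance.} If $c_i=j$, the residual in \eqref{eq:sandwich} is $\mbf\zeta_i^\pi=\sum_s\mbf hg_j(\mbf p)(a_i-Y_{[i]}m_j/Y_j^\pi)$. Hence
\[
\mbf\zeta_i^\pi-g_j(\mbf\kappa)\mbf\xi_i=\sum_s\mbf h\{g_j(\mbf p)-g_j(\mbf\kappa)\}a_i-\frac{g_j(\mbf\kappa)}{\kappa_j}\sum_l\mbf b_{li}\varepsilon_{lj}-\sum_s\mbf hY_{[i]}m_jr_j,
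\]
where $r_j=g_j(\mbf p)/Y_j^\pi-g_j(\mbf\kappa)/(\kappa_jY)$ if $Y_j^\pi\ge1$, and $r_j=0$ otherwise. We bound the $\ell^2$-norm of each term over $\{i:c_i=j\}$. For the first two it is $O(\Gamma\log^{1/2}n)$, by \eqref{eq:b}, \eqref{eq:E1} and \eqref{eq:E2}. For the third we use
\begin{align}\label{eq:r}
(Y_j^\pi)^{1/2}|r_j|\le C\log n/Y .
\end{align}
Indeed, if $Y\ge C_1\log n$ with $C_1$ large, then $p_j\ge\kappa_j/2$ and $|r_j|\le C(\log n)^{1/2}Y^{-3/2}$ by \eqref{eq:E1}. If $Y<C_1\log n$, the left-hand side of \eqref{eq:r} is at most $1+1/\kappa_j$. By Minkowski's inequality and \eqref{eq:r}, the third norm is at most $C\log n\sum_s|\mbf h|\Delta N/Y\le C\Gamma\log n$. Altogether,
\[
n^{-1}\sum_{i:c_i=j}|\mbf\zeta_i^\pi-g_j(\mbf\kappa)\mbf\xi_i|^2=O(\epsilon_n^2).
\]
Together with $n^{-1}\sum_i|\mbf\xi_i|^2=m$, the Cauchy--Schwarz inequality and \eqref{eq:E4}, this proves \eqref{eq:e2}.

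\emph{Step 4: the original covariance.} By \eqref{eq:E1}, replacing $g_j(\mbf p)$ by $g_j(\mbf\kappa)$ changes $\widehat{\mbf\Sigma}_j^\pi$ by at most
\[
Cn^{-1}(\log n)^{1/2}\sum_s|\mbf h|^2Y^{1/2}\Delta\widehat A\le C\Gamma^2(\log n/n)^{1/2}.
\]
Now \eqref{eq:e3} follows from \eqref{eq:E4}.
\end{proof}

Choose $\mbf Q$, with columns $\mbf q_j$, such that $\sum_j\kappa_j^{-1}\mbf q_j\mbf q_j\tp=\mbf I_f$. Note that $\sum_j\mbf q_j=\mbf 0$. Put $\bar g=\kappa_1\cdots\kappa_k=\kappa_jg_j(\mbf\kappa)$ and
\begin{align}\label{eq:W}
\mbf W=n^{-1/2}\sum_i\kappa_{c_i}^{-1}\,\mbf q_{c_i}\otimes\mbf\xi_i .
\end{align}
This is a linear permutation statistic. Its array has vanishing row and column sums and entries of size $O(\Gamma n^{-1/2})$, and its covariance is $n(n-1)^{-1}\mbf I_{mf}$. After rescaling, Lemma~\ref{lem:SD} gives $d(|\mbf W|^2,\chi^2_{mf})=O(\epsilon_n)$. On the event of Lemma~\ref{lem:exp},
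\[
\mbf Q_m\mbf Z^\pi=\bar g\{\mbf W+O(\epsilon_n)\},\qquad
\mbf Q_m\widetilde{\mbf\Sigma}^\pi\mbf Q_m\tp=\bar g^2\{\mbf I_{mf}+O(\epsilon_n)\}.
\]
Hence $|(\widetilde S_n^\pi)^{1/2}-|\mbf W||\le C\epsilon_n(1+|\mbf W|)$. On this event, $\{\widetilde S_n^\pi\le x^2\}$ therefore lies between the two events $\{|\mbf W|\le(x\mp C\epsilon_n)/(1\pm C\epsilon_n)\}$. The density of the $\chi_{mf}$-distribution, multiplied by $1+x$, is bounded. This proves the bound for $\widetilde S_n^\pi$.

For right-censored data without tied events, the argument for \eqref{eq:identity} applies to the pooled sample. It gives $\widehat{\mbf\Psi}-\mbf I_m=n^{-1}\int\mbf h\mbf h\tp\dd\widehat A=O(\Gamma^2/n)$. By \eqref{eq:e3}, the same proof then works for $S_n^\pi$. \qed

\section{Proofs of Theorems \ref{theo:limit} and \ref{theo:main}}
We return to the notation of the main text.

\begin{lemma}\label{lem:V}
For survival data satisfying Assumption~\ref{ass:reg}, the matrices $\mbf V$ and $\mbf\Psi$ are finite and regular. Moreover, $\widehat{\mbf V}\pto\mbf V$, $\widehat{\mbf\Psi}\pto\mbf\Psi$ and $\widehat A(\infty)=O_p(\log n)$. In particular, $\Gamma=O_p(\log n)$.
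\end{lemma}
\begin{proof}
\emph{Moments.} For nonincreasing $\psi\ge0$ we have $\int\psi(A_l)\dd A_l\le\int_0^\infty\psi(u)\dd u$. Thus \eqref{eq:tail} implies $\int A_l\dd\nu_l<\infty$ and
\[
E\widehat A(\infty)\le\sum_l\int\min(1,Cne^{-A_l})\dd A_l=O(\log n).
\]
For bounded $\varphi\ge0$,
\begin{align}\label{eq:sq}
\Bigl(\int\varphi\dd A_l\Bigr)^2\le2\sup\varphi\int A_l\varphi\dd A_l .
\end{align}
Taking $\varphi=Y_{j1}\rho_l$ gives $\sum_j\kappa_jE(\int Y_{j1}\dd A_0)^2\le2k\sum_l\int A_l\dd\nu_l<\infty$. So $\mbf V$ is finite.

\emph{Convergence.} Write
\[
\widehat{\mbf\xi}_{ji}-\mbf\xi_{ji}=\int(\mbf h_n-\mbf h)\dd N_{ji}-\sum_l\int\mbf h_n\frac{Y_{ji}}Y\dd M_l-\sum_l\int(\mbf h_np_l-\mbf h\rho_l)Y_{ji}\dd A_l .
\]
For each integral we average the second moment over all subjects. As there is at most one event per subject, the first integral gives $\sum_l\int E(|\mbf h_n-\mbf h|^2Y_l/n)\dd A_l$. This tends to zero by Lemma~\ref{lem:weights}, which also shows $\widehat{\mbf\Psi}\pto\mbf\Psi$. The second gives at most $K^2n^{-1}\int Ep_l\dd A_l$, which tends to zero by \eqref{eq:small}. By \eqref{eq:sq}, the third gives at most
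\[
4K\int A_l\,E\bigl|\mbf h_nY_l/n-\mbf h\rho_lY/n\bigr|\dd A_l .
\]
The expectation tends to zero pointwise and is at most $Cy_l$, so this tends to zero as well. The law of large numbers now yields $\widehat{\mbf V}\pto\mbf V$.

\emph{Regularity.} The matrix $\mbf\Psi$ dominates $\mbf\Sigma_1$ and is therefore regular. Suppose that $\mbf\beta\tp\mbf V\mbf\beta=0$ for some $\mbf\beta\ne\mbf 0$. Put
\[
u=\mbf\beta\tp\mbf h,\qquad G(t)=\int_{(0,t]}|u|\,I\{\Delta A_0<1\}\dd A_0 .
\]
By Assumption~\ref{ass:reg}, $G(t^*)>0$ for some $t^*\in\mathcal T$, and $A_0(t^*)<\infty$. On the other hand, $\mbf\beta\tp\mbf\xi_{j1}=0$ almost surely for all $j$. For a subject with an event at $t$ this reads
\[
u(t)\{1-\Delta A_0(t)\}=\int_{(0,t)}uY_{j1}\dd A_0 .
\]
Almost surely, this subject was not at risk at an earlier time with $\Delta A_0=1$, because it would have had its event then. Since $A_0\ll\nu$, we conclude that
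\begin{align}\label{eq:gron}
|u(t)|\{1-\Delta A_0(t)\}\le G(t-)\quad\text{for $A_0$-almost all }t .
\end{align}
Let $t_0=\sup\{t:G(t)=0\}$. Then $G(t_0-)=0$, and \eqref{eq:gron} excludes a jump of $G$ at $t_0$. So $G(t_0)=0$ and $t_0<t^*$. Choose $t_1\in(t_0,t^*]$ with $A_0(t_1)-A_0(t_0)<1/2$. By \eqref{eq:gron},
\[
0<G(t_1)\le2G(t_1)\{A_0(t_1)-A_0(t_0)\}<G(t_1),
\]
a contradiction. Finally, $\Gamma\le K\|\widehat{\mbf V}^{-1/2}\|\{1+\widehat A(\infty)\}=O_p(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Theorem~\ref{theo:BE} and Lemma~\ref{lem:V} give \eqref{eq:rate}. Hence the permutation quantile converges in probability to the $\chi^2_{mf}$-quantile. Property (i) holds for every permutation test, and (ii) and (iii) follow from Theorem~\ref{theo:asy}. Under the null model the tests in (iv) disagree with vanishing probability, because the limit law is continuous. Contiguity transfers this to the alternatives.
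\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:limit}]
By Lemma~\ref{lem:V}, $\epsilon_n\pto0$. Hence $\mbf W$ in \eqref{eq:W} is, given the data, asymptotically standard normal. From \eqref{eq:e1} and \eqref{eq:e3},
\[
S_n^\pi=\mbf W\tp(\mbf I_f\otimes\mbf V^{1/2}\mbf\Psi^{-1}\mbf V^{1/2})\mbf W+o_p(1),
\]
which proves the first claim.

Now let the $A_j$ be continuous and put $\mbf U(t)=\int_0^t\mbf hY_{j1}\dd A_0$. This process is constant after the subject's event. Therefore
\[
\mbf\xi_{j1}\mbf\xi_{j1}\tp=\int\mbf h\mbf h\tp\dd N_{j1}-\int(\mbf U\mbf h\tp+\mbf h\mbf U\tp)(\dd N_{j1}-Y_{j1}\dd A_0).
\]
All terms are integrable by the moment bound in the proof of Lemma~\ref{lem:V}. Taking expectations, using \eqref{eq:model} and summing with weights $\kappa_j$ gives \eqref{eq:D}.

Under $\mathcal H_0$, $S_n$ is asymptotically $\chi^2_{mf}$. So exactness at all levels means $\mathcal L_\lambda=\chi^2_{mf}$. Comparing means and variances, this holds if and only if all $\lambda_r=1$, that is, $\mbf V=\mbf\Psi$.
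\end{proof}

\section{Proof of Theorem \ref{theo:dich}}
(a) Here all $A_j$ equal some $A$. The permuted labels $c_i$ are independent of the data, so we may include them in the filtration at time zero. Every subject then has compensator $\int Y_{[i]}\dd A$, whatever its label. Moreover, $\mbf p^\pi(t)\pto\mbf\kappa$ whenever $y(t)>0$. The isometry and dominated convergence, as in \eqref{eq:en}, give
\begin{align*}
\mbf Z_j^\pi-n^{1/2}\int\mbf w_n^\pi\dd A&=g_j(n_1/n,\ldots,n_k/n)\,n^{-1/2}\sum_{i:c_i=j}\mbf\eta_i+o_p(1),\\
\widehat{\mbf\Sigma}_j^\pi&=g_j(\mbf\kappa)^2n^{-1}\sum_{i:c_i=j}\int\mbf h\mbf h\tp\dd N_{[i]}+o_p(1)=\kappa_jg_j(\mbf\kappa)^2\mbf\Psi+o_p(1),
\end{align*}
where $\mbf\eta_i=\int\mbf h\dd M_{[i]}$. The last step is the law of large numbers for sampling without replacement, which applies since $\max_iN_{[i]}(\infty)=o_p(n)$.

The $\mbf\eta_i$ have finite second moments. Their empirical covariance converges to $\mbf\Psi$, and $\max_i|\mbf\eta_i|=o_p(n^{1/2})$. Form \eqref{eq:W} with $\mbf\Psi^{-1/2}(\mbf\eta_i-\bar{\mbf\eta})$ in place of $\mbf\xi_i$, where $\bar{\mbf\eta}$ is the pooled mean. By the combinatorial central limit theorem \citep{hajek1961} and the Cram\'er--Wold device, this vector is, given the data, asymptotically standard normal. Since $S_n^\pi=|\mbf W|^2+o_p(1)$, we obtain $d(S_n^\pi,\chi^2_{mf})\pto0$. Theorem~\ref{theo:asy} completes the proof.

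\medskip
(b) As $f<k-1$, there is a nonconstant vector $\mbf v$ with $\mbf T\mbf v=\mbf 0$. Choose $u_j\in(0,1)$ as a strictly increasing function of $v_j$. Since the weights are nontrivial polynomials, there is $t_0>0$ with
\[
\mbf a=\int_0^{t_0}\widetilde{\mbf w}(1-e^{-s})\dd s\ne\mbf 0 .
\]
In group $j$, let the entry time be $0$ with probability $u_j$ and $t_0$ otherwise, independently of the survival time. Let the hazard rate be $1+\varepsilon v_jb(t)$, where $b$ is bounded and vanishes outside $B=(t_0,t_0+1]$. For small $|\varepsilon|$ this is a survival model satisfying $\mathcal H_0$ and Assumption~\ref{ass:reg}. A superscript $0$ refers to $\varepsilon=0$. We choose $b=\mbf a\tp(\mbf\Psi^0)^{-1}\mbf h^0$ on $B$. This is a nontrivial polynomial in $e^{-t}$.

For $s\le t_0<t$ we have $y_j(s,t)=u_jy_j(t)$. For all other $s<t$ we have $y_j(s,t)=y_j(t)$, and these pairs do not contribute to \eqref{eq:D}. Hence
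\[
\mbf D=\varepsilon\,\mbf a\int_B\mbf h(t)\tp b(t)\,e(t)\dd t,\qquad
e=\frac y2\sum_{j,l}\rho_j\rho_l(u_j-u_l)(v_j-v_l)>0 .
\]
As $\varepsilon\to0$, we have $\mbf\Psi\to\mbf\Psi^0$, and $\mbf h\to\mbf h^0$ and $e\to e^0$ uniformly on $B$. It follows that $\lambda_r=1+O(\varepsilon)$ and
\[
\sum_r(\lambda_r-1)=-2\,\mathrm{tr}(\mbf\Psi^{-1}\mbf D)=-2\gamma\varepsilon+o(\varepsilon),\qquad \gamma=\int_Bb^2e^0\dd t>0 .
\]
Let $x_\alpha$ be the $(1-\alpha)$-quantile of $\chi^2_{mf}$, and let $\psi$ be its density. The law $\mathcal L_\lambda$ is that of $X\sum_r\lambda_rB_r$, where $X\sim\chi^2_{mf}$ is independent of a Dirichlet vector $(B_r)$ with $EB_r=1/m$. So $\mathcal L_\lambda(-\infty,x_\alpha]$ is smooth in $\lambda$ near $(1,\ldots,1)$, where all its partial derivatives equal $-x_\alpha\psi(x_\alpha)/m$. Consequently,
\[
\mathcal L_\lambda(-\infty,x_\alpha]=1-\alpha+2\gamma\varepsilon\,x_\alpha\psi(x_\alpha)/m+o(\varepsilon).
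\]
Fix a small $\varepsilon>0$. By Theorem~\ref{theo:limit}, the permutation quantile converges to a number strictly below $x_\alpha$, while $S_n$ is asymptotically $\chi^2_{mf}$. Thus $\lim E(\phi_n^\pi)>\alpha$. A small $\varepsilon<0$ gives the reverse inequality. \qed

\section{Proof of Theorem \ref{theo:whole}}
All three steps commute with relabelling the subjects together with their coins. This gives (i).

\emph{The unpermuted statistic.} Let $\widehat A'$ be the pooled Nelson--Aalen estimator after step~1. Steps 1 and 2 amount to the predictable filter
\[
J_{nji}(t)=I\{N_{ji}(t-)<\ell_n,\ \widehat A'(t-)\le\ell_n\}.
\]
For $t\in\mathcal T$ we have $E\widehat A'(t)\le\sum_jA_j(t)<\infty$. By Markov's inequality, Lemma~\ref{lem:lin} applies.

Let $\mbf B_{ji}\in\{0,1\}^m$ be the coins. Step~3, if carried out, adds
\[
n^{-1/2}\ell_n^{-1}g_j(n_1/n,\ldots,n_k/n)\sum_i\mbf B_{ji}
\]
to $\mbf Z_j$. The expectation of this term does not depend on $j$, and its fluctuation is $O_p(\ell_n^{-1})$. Each $\mbf\zeta_{ji}$ changes by $O(\ell_n^{-1})$. Therefore $S_n^*-\widetilde S_n\pto0$ under $\mathcal H_0$, and $S_n^*\pto\infty$ if $\mbf T_m\mbf\mu\ne\mbf 0$.

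\emph{The permuted statistic.} After step~2, each subject has at most $\ell_n$ events and the pooled Nelson--Aalen estimator is at most $\ell_n+1$. So the scores satisfy $|\widehat{\mbf\xi}_{ji}|\le C\ell_n$, and they sum to zero. Step~3 turns them into $\widehat{\mbf\xi}_{ji}+\ell_n^{-1}(\mbf B_{ji}-\bar{\mbf B})$, where $\bar{\mbf B}$ is the pooled mean. The coins are independent of the data, so the new score covariance is
\[
\widehat{\mbf V}+\ell_n^{-2}\{\mbf I_m/4+o_p(1)\}+O_p(n^{-1/2}).
\]
Whether or not step~3 is carried out, the smallest eigenvalue of the final score covariance is thus at least $\ell_n^{-2}/5$, with probability tending to one. Then $\Gamma\le C\ell_n^2$, and Theorem~\ref{theo:BE} gives the stated rate. Properties (ii)--(iv) follow as for Theorem~\ref{theo:main}. The last assertion follows from Lemma~\ref{lem:V} and $\ell_n/\log n\to\infty$. \qed

\end{document}
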